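\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[left=2.5cm,right=2.5cm,top=2cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{oproblem}[theorem]{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Id}{I_{\downarrow}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}

\title{The quantum intrinsic information is not computable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that no algorithm approximates the quantum intrinsic information, an upper bound on the secret key rate, within any fixed additive error. The dimension of the auxiliary system needed to reach such an error outgrows every computable function. Both statements hold already for classical probability distributions, so the quantum analogue of Carath\'eodory's theorem sought by Beigi and Gohari has no computable form, even an approximate one. If the eavesdropper's data is quantum, uncomputability persists when the honest parties have alphabets of size $14$. The proofs rest on the theorem $\mathrm{MIP}^*=\mathrm{RE}$ of Ji, Natarajan, Vidick, Wright, and Yuen.
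\end{abstract}
\maketitle

\section{Introduction and main results}

Many quantities in information theory are defined by optimizing over an auxiliary system of unrestricted size. When that system is classical, Carath\'eodory's theorem often supplies an explicit bound on its size, and the quantity can then be computed by exhaustive search. A standard example is the intrinsic information, which Maurer and Wolf \cite{MW} introduced as an upper bound on the rate of secret key agreement.

To define it, suppose that Alice and Bob hold finite random variables $A$ and $B$, and that an eavesdropper holds a finite-dimensional quantum system $E$. Their joint state has the form
\[
\rho=\sum_{a,b}\proj{a}\otimes\proj{b}\otimes\rho_{ab}.
\]
We call $\rho$ \textbf{classical} if every $\rho_{ab}$ is diagonal, in which case it is a probability distribution on three finite alphabets. For a channel $\Lambda$ from $E$ to a finite-dimensional system $E'$, let $I_\Lambda(\rho)$ be the conditional mutual information $I(A:B|E')$ after applying $\Lambda$. All logarithms are natural. Maurer and Wolf minimize $I_\Lambda(\rho)$ over classical channels, and for their quantity the following is known.

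\begin{theorem}[Christandl, Renner, and Wolf \cite{CRW}]\label{t:CRW}
Let $\rho$ be classical, with $E$ taking $d$ values. The infimum of $I_\Lambda(\rho)$ over classical channels is attained by a channel with at most $d$ outputs.
\end{theorem}

Allowing all quantum channels gives the \textbf{quantum intrinsic information}
\[
\Id(\rho)=\inf_\Lambda I_\Lambda(\rho),
\]
which also bounds the secret key rate from above \cite{CEHHOR}. For classical $\rho$, a quantum channel is simply an assignment of a density matrix to each value of $E$. The definition makes sense for quantum $A$ and $B$ too, and for pure tripartite states it gives twice the squashed entanglement \cite{CW}.

Let $N(\ve,d)$ be the least $m$ such that every classical $\rho$ with alphabets of size at most $d$ admits a quantum channel with
\begin{equation}\label{e:near}
\dim E'\le m\qquad\text{and}\qquad I_\Lambda(\rho)\le \Id(\rho)+\ve .
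\end{equation}
Define $N_q(\ve,d)$ in the same way for all states, classical or not, in which $A$ and $B$ take at most $q$ values and $\dim E\le d$. A compactness argument shows that these numbers are finite (see Section~\ref{sec:value}), but gives no estimate for them.

The question of bounding such dimensions goes back to the definition of squashed entanglement \cite{CW}. Beigi and Gohari \cite{BG} asked for a quantum analogue of Carath\'eodory's theorem, and singled out expressions with several classical variables and one quantum auxiliary system. The quantity $\Id(\rho)$ for classical $\rho$ is of this kind. They showed that a quantum auxiliary system can outperform every classical one. Recently, Ahmed and Smith \cite{AS} found a state whose squashed entanglement is not attained in any finite dimension, and Wolff, Christandl, Durhuus, Hirche, and Winter \cite{WCDHW} obtained related results through the quantum information bottleneck. These results concern exact attainment. They leave open whether the dimension needed for a given error can be bounded effectively, which is what an algorithm requires. We show that for the intrinsic information it cannot.

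\begin{theorem}[Dimension bounds are ineffective]\label{t:main}
For every $\ve>0$ and every computable function $f$, we have $N(\ve,d)>f(d)$ for all sufficiently large $d$.
\end{theorem}

\begin{theorem}\label{t:value}
For any constant $C$, no algorithm takes a classical state $\rho$ with rational entries and returns a number within $C$ of $\Id(\rho)$.
\end{theorem}

The quantity of Maurer and Wolf is computable by Theorem~\ref{t:CRW}. It therefore exceeds $\Id$ by arbitrarily large amounts on classical distributions. If $E$ is quantum, we can also fix the alphabets of Alice and Bob.

\begin{theorem}\label{t:fixed}
For $q\ge14$, the function $d\mapsto N_q(1/d,d)$ eventually exceeds every computable function. No algorithm takes a rational $\ve>0$ and a rational state $\rho$ with alphabets of size $q$ and returns a number within $\ve$ of $\Id(\rho)$.
\end{theorem}

Our states are mixed, and we do not settle whether squashed entanglement is computable.

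The strategy is that of Lyons, Terlov, and Vidny\'anszky \cite{LTV}. They observed that a computable version of the compactness bound for bounded degree graphs would allow a finite search to solve the undecidable gap problem of \cite{BCLV,BCV}. We apply the same reasoning to the gap problem for non-local games \cite{JNVWY}. Hence our task is to build a distribution for which every nearly optimal channel yields a good strategy for a given game, in the same dimension. The distribution comes from overlapping projective measurements, as do the Kochen--Specker examples in \cite{CLMW,BG}. The theorem of \cite{JNVWY} was applied to a one-shot zero-error capacity in \cite{BMZ}.

\subsection*{Organization}
Section~\ref{sec:main} recalls the undecidability result and proves Theorem~\ref{t:main}. In Section~\ref{sec:tracial} we show that channels into tracial von Neumann algebras can beat all finite-dimensional channels. Section~\ref{sec:value} derives Theorem~\ref{t:value}, and Section~\ref{sec:fixed} proves Theorem~\ref{t:fixed}. Open problems are collected in Section~\ref{sec:open}. Appendix~\ref{sec:app} contains the encoding of games used in Section~\ref{sec:fixed}.

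\section{Proof of Theorem~\ref{t:main}}\label{sec:main}

We write $\|\cdot\|_1$ for the trace norm and $\|\cdot\|_2$ for the Hilbert--Schmidt norm. We will use the Powers--St\o rmer inequality $\|\alpha^{1/2}-\beta^{1/2}\|_2^2\le\|\alpha-\beta\|_1$ for positive semidefinite $\alpha,\beta$.

\begin{definition}
A \textbf{game} consists of a finite question set $Q$, an answer set $\{1,\ldots,k\}$, a rational probability distribution $\pi$ on $Q\times Q$, and a set of \textbf{losing} tuples $(x,y,a,b)$ with $\pi(x,y)>0$.

A \textbf{strategy of dimension $m$} consists of an $m\times m$ matrix $\psi$ with $\|\psi\|_2=1$ and POVMs $(F_{xa})_a$ and $(F'_{yb})_b$ on $\C^m$. It answers $(x,y)$ by $(a,b)$ with probability $\tr(\psi^*F_{xa}\psi F'_{yb})$. This is the usual notion, with Bob's operators transposed.

A \textbf{tracial strategy} consists of projective measurements $(P_{xa})_a$ and $(P'_{yb})_b$ in a von Neumann algebra $\mathcal M$ with a faithful normal tracial state $\tau$. It is \textbf{perfect} if $\tau(P_{xa}P'_{yb})=0$, or equivalently $P_{xa}P'_{yb}=0$, for every losing tuple.
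\end{definition}

A tracial strategy in a matrix algebra is a projective strategy on a maximally entangled state. We need the following form of $\mathrm{MIP}^*=\mathrm{RE}$; see \cite[Section 12]{JNVWY}.

\begin{theorem}[\cite{JNVWY}]\label{t:undec}
From a Turing machine $M$ one can compute a game $G_M$ such that
\begin{itemize}
\item if $M$ halts, then $G_M$ has a perfect tracial strategy in a matrix algebra;
\item otherwise, every finite-dimensional strategy wins $G_M$ with probability at most $1/2$.
\end{itemize}
\end{theorem}

For halting $M$, let $\Ent(M)$ be the least dimension of a strategy that wins $G_M$ with probability greater than $1/2$. The next lemma is the search argument of \cite{LTV}, in the form that we need.

\begin{lemma}\label{l:search}
Let $F:\mathbb N\to\mathbb N$ be nondecreasing. Suppose that one can compute from $M$ a positive integer $D_M$ such that $\Ent(M)\le D_MF(D_M)$ whenever $M$ halts. Then $F$ eventually exceeds every computable function.
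\end{lemma}

\begin{proof}
Let $f$ be computable and, without loss of generality, nondecreasing. Choose a computable, strictly increasing $\kappa$ with $\kappa(s)\ge D_M$ for all $M$ with at most $s$ states. For each such $M$, we can decide whether $G_M$ has a strategy of dimension $\kappa(s)f(\kappa(s+1))$ winning with probability greater than $1/2$, since this is a first-order sentence over the reals. If it does, then $M$ halts by Theorem~\ref{t:undec}, and we run $M$ to completion. Let $g(s)$ be the longest running time found. Then $g$ is computable.

If $F(d)\le f(d)$ for some $d$ with $\kappa(s)\le d\le\kappa(s+1)$, then the search finds every halting machine with at most $s$ states. So $g(s)$ equals the busy beaver time for $s$ states. By Rad\'o's theorem \cite{Rado}, this happens for only finitely many $s$.
\end{proof}

We next describe states that reward the eavesdropper for hiding one variable while keeping another decodable. Let $J$ be uniform on $\Z_n$, and let $S$ be a finite random variable, both correlated with $E$. Let $\sigma_{j,s}$ be the state of $E$ given $J=j$ and $S=s$, multiplied by $\mathbb P(S=s\mid J=j)$. Take a uniform $R\in\Z_n$ and a bit $T$ with $\mathbb P(T=0)=1/3$, independent of each other and of everything else. Put
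\[
(A,B)=\begin{cases}\big((J,S),(J,S)\big)&\text{if }T=0,\\ (J+R,\ R)&\text{if }T=1,\end{cases}
\]
using disjoint alphabets in the two cases. We call the resulting state on $ABE$ the \textbf{masked state} of $(\sigma_{j,s})$. The second case is the familiar example in which conditioning creates correlation. Set $c_n=h(1/3)+\frac13\log n$, where $h$ is the binary entropy.

\begin{lemma}\label{l:mask}
For a masked state $\rho$ and any channel $\Lambda$,
\begin{equation}\label{e:mask}
I_\Lambda(\rho)=c_n+\tfrac13\big[I(J:E')+H(S|JE')\big]\ge c_n .
\end{equation}
Suppose that $I_\Lambda(\rho)\le c_n+\theta^2/(6n)$. Write $\omega_{j,s}=\Lambda(\sigma_{j,s})$, $\omega_j=\sum_s\omega_{j,s}$, and $\bar\omega=\frac1n\sum_j\omega_j$. Then for every $j$:
\begin{enumerate}
\item[(a)] $\|\omega_j-\bar\omega\|_1\le\theta$;
\item[(b)] there is a POVM $(\Pi_{j,s})_s$ with $\sum_{s\ne s'}\tr(\Pi_{j,s}\omega_{j,s'})\le\theta^2/2$, which can be taken projective if $S$ is binary.
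\end{enumerate}
\end{lemma}

\begin{proof}
Each of $A$ and $B$ determines $T$, and $T$ is independent of $E'$. Hence $I(A:B|E')=h(1/3)+I(A:B|TE')$. Given $T=0$, the conditional mutual information is
\[
H(JS|E')=\log n-I(J:E')+H(S|JE').
\]
Given $T=1$, the variable $A$ is uniform and independent of $E'$, and $H(A|BE')=H(J|E')$. So the conditional mutual information is $I(J:E')$. Averaging gives \eqref{e:mask}.

Under the hypothesis, both terms in the bracket are at most $\theta^2/(2n)$. They are the averages over $j$ of the nonnegative quantities $D(\omega_j\|\bar\omega)$ and $H(S|E',J=j)$, so each of these quantities is at most $\theta^2/2$. Pinsker's inequality gives (a).

For (b), semidefinite duality says that the optimal probability of guessing $S$ given $J=j$ equals $\tr Y$ for some $Y$ with $Y\ge\omega_{j,s}$ for all $s$ (see \cite{KRS}). Operator monotonicity of the logarithm and Klein's inequality give
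\[
H(S|E',J=j)\ge\tr\omega_j(\log\omega_j-\log Y)\ge-\log\tr Y\ge1-\tr Y .
\]
For binary $S$, an optimal measurement is given by the sign of the difference of the two operators $\omega_{j,s}$.
\end{proof}

The following proposition turns games into probability distributions.

\begin{proposition}\label{p:classical}
From a game $G$ one can compute integers $n,d$ and a rational $\delta>0$ with the following property. Every perfect tracial strategy for $G$ gives a classical state $\rho$, with alphabets of size at most $d$, such that:
\begin{enumerate}
\item[(i)] if the strategy is in a matrix algebra, then $\Id(\rho)=c_n$;
\item[(ii)] if a channel with output dimension $m$ has $I_\Lambda(\rho)\le c_n+\delta$, then $G$ has a strategy of dimension $m$ winning with probability greater than $1/2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Introduce symbols $u_{xa}$ and $v_{yb}$ for all questions and answers, and a symbol $w_{xyab}$ for each losing tuple. Attach to them the projections
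\[
P(u_{xa})=P_{xa},\qquad P(v_{yb})=P'_{yb},\qquad P(w_{xyab})=1-P_{xa}-P'_{yb}.
\]
The last is a projection because the strategy is perfect. Call the sets
\[
U_x=\{u_{xa}\}_a,\qquad V_y=\{v_{yb}\}_b,\qquad W_{xyab}=\{u_{xa},v_{yb},w_{xyab}\}
\]
\textbf{contexts}, and index them by $\Z_n$. In every context the projections sum to $1$.

Choose a context $J$ uniformly, and choose a symbol $S$ from it, taking $z$ with probability $\tau(P(z))$. The eavesdropper receives only the symbol $S$. Let $\rho$ be the masked state. It is classical, and its alphabets depend only on $G$. Let $d$ be the largest of their sizes, and put
\[
\theta=(20k^2)^{-2},\qquad \delta=\theta^2/(6n).
\]

For (i), let $\Lambda$ send $z$ to the density matrix $P(z)/\tr P(z)$, ignoring symbols of probability zero. Given any value of $J$, the output is maximally mixed, and the outputs for distinct symbols in that context are orthogonal. The bracket in \eqref{e:mask} therefore vanishes.

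For (ii), put $\omega(z)=\tau(P(z))\Lambda(z)$. The point of the construction is that $\omega_{j,z}=\omega(z)$ for \emph{every} context $j$ containing $z$. We apply Lemma~\ref{l:mask} and define a strategy with $\psi=\bar\omega^{1/2}$. On question $y$, Bob uses the POVM $(F'_{yb})_b$ given by part (b) for the context $V_y$. On question $x$, Alice uses
\[
F_{xa}=\omega_{U_x}^{-1/2}\,\omega(u_{xa})\,\omega_{U_x}^{-1/2},
\]
where the inverse is taken on the support and the projection onto the kernel is added to $F_{x1}$. Then $\omega_{U_x}^{1/2}F_{xa}\omega_{U_x}^{1/2}=\omega(u_{xa})$. By part (a) and the Powers--St\o rmer inequality,
\begin{equation}\label{e:steer}
\|\psi F_{xa}\psi-\omega(u_{xa})\|_1\le2\|\psi-\omega_{U_x}^{1/2}\|_2\le2\sqrt\theta .
\end{equation}

Now let $(x,y,a,b)$ be losing, and write $W=W_{xyab}$. We have $\omega(u_{xa})\le\omega_W-\omega(v_{yb})$, and $\|\omega_W-\omega_{V_y}\|_1\le2\theta$ by (a). Hence
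\[
\tr\big(F'_{yb}\,\omega(u_{xa})\big)\le2\theta+\tr F'_{yb}\big(\omega_{V_y}-\omega(v_{yb})\big)
=2\theta+\sum_{b'\ne b}\tr\big(F'_{yb}\,\omega(v_{yb'})\big)\le3\theta,
\]
where the last step uses (b). Together with \eqref{e:steer}, this gives $\tr(\psi F_{xa}\psi F'_{yb})\le5\sqrt\theta$. So the strategy loses with probability at most $5k^2\sqrt\theta=1/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Since $N$ is nonincreasing in $\ve$, we may assume that $\ve$ is an integer. Given $M$, compute $n,d,\delta$ for $G_M$, and put $t=\lceil\ve/\delta\rceil$ and $D_M=d^t$. Suppose that $M$ halts, and let $\rho$ be the state from Proposition~\ref{p:classical}.

The state $\rho^{\otimes t}$ is classical with alphabets of size at most $D_M$. Product channels show that $\Id(\rho^{\otimes t})\le tc_n$. So there is a channel $\Lambda$ with output dimension at most $N(\ve,D_M)$ for which
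\[
tc_n+\ve\ \ge\ I(A_1\cdots A_t:B_1\cdots B_t|E')\ \ge\ \sum_{i=1}^t I(A_i:B_i|A_1\cdots A_{i-1}E').
\]
The second inequality is the chain rule followed by data processing, as in the proof of superadditivity in \cite{CW}. Some term of the sum is at most $c_n+\delta$. Its conditioning system $A_1\cdots A_{i-1}E'$ is the output of a channel acting on $E_i$ alone: prepare the other $t-1$ copies of $\rho$, apply $\Lambda$, and keep $A_1,\ldots,A_{i-1}$ as well. This channel has output dimension at most $D_MN(\ve,D_M)$.

Proposition~\ref{p:classical}(ii) now gives $\Ent(M)\le D_MN(\ve,D_M)$, and Lemma~\ref{l:search} finishes the proof.
\end{proof}

\section{Channels into tracial algebras}\label{sec:tracial}

For classical $\rho$, we can let the eavesdropper assign to each symbol $z$ a positive element $\Lambda(z)$ of a tracial von Neumann algebra $(\mathcal M,\tau)$, with $\tau(\Lambda(z))=1$. We define $I_\Lambda(\rho)$ using the entropy $-\tau(\omega\log\omega)$. For matrix algebras this agrees with the previous definition, since the normalization of the trace cancels in conditional entropies.

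\begin{theorem}\label{t:tracial}
There are a classical state $\rho$ and a channel $\Lambda$ into a tracial von Neumann algebra such that $I_\Lambda(\rho)<\Id(\rho)$.
\end{theorem}

\begin{proof}
We first recall the standard reason why the absence of a perfect tracial strategy can be confirmed by an algorithm (compare \cite[Section 12]{JNVWY} and \cite[Section 3]{LTV}). A projective measurement with $k$ outcomes is the same as a unitary $u$ with $u^k=1$. So, by the GNS construction, tracial strategies correspond to traces on the free product of $2|Q|$ copies of $\Z_k$. Perfection is a finite list of linear conditions on words of length at most two.

For $r\ge1$, ask for a function $\tau$ from the ball of radius $2r$ in this group to the closed unit disc that satisfies those conditions, with $\tau(1)=1$, with $\tau(vw)=\tau(wv)$ for $|v|,|w|\le r$, and with $(\tau(v^{-1}w))_{|v|,|w|\le r}$ positive semidefinite. Whether such a function exists is decidable. By compactness, a perfect tracial strategy exists if and only if there is such a function for every $r$.

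Thus the machines $M$ for which $G_M$ has no perfect tracial strategy form a computably enumerable set. All of them fail to halt, and the set of non-halting machines is not computably enumerable. So some non-halting $M$ has a perfect tracial strategy in some $(\mathcal M,\tau)$.

Apply Proposition~\ref{p:classical} to this strategy. Part (ii) and Theorem~\ref{t:undec} give $\Id(\rho)\ge c_n+\delta$. On the other hand, the identity in \eqref{e:mask} used only the chain rule, and so it holds for channels into $\mathcal M$. For $\Lambda(z)=P(z)/\tau(P(z))$, every $\omega_j$ equals $1$ and every $\omega_{j,z}$ is a projection. Hence $I_\Lambda(\rho)=c_n$.
\end{proof}

\section{Approximating the value}\label{sec:value}

Suppose that $A$ takes at most $q$ values and $\frac12\|\rho-\rho'\|_1\le\gamma$. The continuity bound for conditional entropy \cite{AF,Winter}, applied to $H(A|E')$ and $H(A|BE')$, gives
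\begin{equation}\label{e:cont}
|I_\Lambda(\rho)-I_\Lambda(\rho')|\le4\gamma\log q+2(1+\gamma)\,h\Big(\frac{\gamma}{1+\gamma}\Big)
\end{equation}
for every channel $\Lambda$, whatever its output dimension. The same bound then holds for $\Id$. Choosing a nearly optimal channel for each point of a finite net of states shows that $N(\ve,d)$ and $N_q(\ve,d)$ are finite. An algorithm for the value would make this argument effective.

\begin{proof}[Proof of Theorem~\ref{t:value}]
Suppose that such an algorithm exists, with $C$ a positive integer. Given $d$, use \eqref{e:cont} to compute a finite set of rational classical states such that every classical $\rho$ with alphabets of size $d$ has a member $\rho'$ of the set with $|I_\Lambda(\rho)-I_\Lambda(\rho')|\le C$ for all $\Lambda$.

For each $\rho'$, let $v$ be the output of the algorithm. Search through all output dimensions and all rational channels until one is certified to satisfy $I_\Lambda(\rho')<v+2C$. The search ends because $\Id(\rho')\le v+C$. The channel found satisfies
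\[
I_\Lambda(\rho)\le v+3C\le\Id(\rho')+4C\le\Id(\rho)+5C .
\]
The largest output dimension encountered is therefore a computable upper bound for $N(5C,d)$. This contradicts Theorem~\ref{t:main}.
\end{proof}

\begin{remark}
Searching through channels gives computable upper bounds converging to $\Id(\rho)$. So there is no algorithm producing lower bounds that converge to $\Id(\rho)$ for every rational $\rho$. In particular, semidefinite hierarchies like the one constructed for squashed entanglement in \cite{FF} cannot converge to the intrinsic information in general.
\end{remark}

\section{Bounded alphabets}\label{sec:fixed}

To keep the alphabets bounded, we move the description of the game into the quantum system $E$. Let $\Gamma$ be the free product of four copies of $\Z_2$, with generators $\gamma_1,\ldots,\gamma_4$ and word length $|\cdot|$. The following lemma is proved in Appendix~\ref{sec:app}.

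\begin{lemma}\label{l:encode}
From a game $G$ one can compute an integer $\ell\ge1$ and a rational $\eta\in(0,1]$ with the following property. If $G$ has a perfect tracial strategy in a matrix algebra, then there is a finite-dimensional unitary representation $U$ of $\Gamma$, with normalized trace $\tau$, for which the following holds. Whenever a unitary representation $\widetilde U$ of $\Gamma$ on $\C^m$ and a density matrix $\phi$ satisfy
\begin{equation}\label{e:moments}
\big|\tr(\phi\widetilde U(w))-\tau(U(w))\big|\le\eta\quad\text{and}\quad\big\|[\widetilde U(w),\phi^{1/2}]\big\|_2\le\eta\qquad\text{for all }|w|\le\ell,
\end{equation}
the game has a strategy of dimension $m$ winning with probability greater than $1/2$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:fixed}]
It suffices to treat $q=14$. Given $M$, compute $\ell$ and $\eta$ for $G_M$. Let $K$ be the number of $w\in\Gamma$ with $|w|\le\ell$, and put
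\[
\theta=\eta^2/(8\ell K),\qquad\delta=\theta^2/30 .
\]
Suppose that $M$ halts, and take $U$ from Lemma~\ref{l:encode}.

Regard $\xi_w=U(w)$ as a unit vector for the inner product $\langle X,Y\rangle=\tau(X^*Y)$. Let $E$ be the span of the $\xi_w$ with $|w|\le\ell+1$. Then $\dim E\le5K$, regardless of the dimension of $U$. For $j=1,\ldots,4$ and $s=\pm1$, put
\[
\xi_{w,j,s}=\tfrac12(\xi_w+s\,\xi_{\gamma_jw}),\qquad\sigma_{j,s}=\frac1K\sum_{|w|\le\ell}\proj{\xi_{w,j,s}} .
\]
Put also $\sigma_{0,1}=\proj{\xi_1}$ and $\sigma_{0,-1}=0$. For each $j\in\Z_5$, the sum $\sigma_{j,1}+\sigma_{j,-1}$ has trace one. Let $\rho$ be the masked state. The pair $(J,S)$ takes nine values, so $A$ and $B$ take $9+5=14$ values each.

Let $\nu$ be the dimension of $U$. The partial trace $|X\rangle\langle Y|\mapsto XY^*/\nu$ is a channel on $E$. It sends $\sigma_{0,1}$ to $1/\nu$, and sends $\sigma_{j,s}$ to $(1+sU(\gamma_j))/(2\nu)$ for $j\neq0$. The bracket in \eqref{e:mask} vanishes for this channel, so $\Id(\rho)=c_5$.

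Now let $\Lambda$ have output dimension $m$ and satisfy $I_\Lambda(\rho)\le c_5+\delta$. Take the projections $\Pi_{j,s}$ from Lemma~\ref{l:mask}(b). The involutions $\widetilde U(\gamma_j)=\Pi_{j,1}-\Pi_{j,-1}$ define a representation of $\Gamma$ on $\C^m$. We verify \eqref{e:moments} for $\phi=\omega_0$.

Let $V$ be a Stinespring isometry of $\Lambda$, and put $\zeta_w=V\xi_w$. For $|w|\le\ell$, part (b) gives $\sum_s\|\Pi_{j,-s}V\xi_{w,j,s}\|^2\le K\theta^2/2$. Since $\xi_w=\sum_s\xi_{w,j,s}$ and $\xi_{\gamma_jw}=\sum_ss\,\xi_{w,j,s}$, we get
\begin{equation}\label{e:step}
\|\widetilde U(\gamma_j)\zeta_w-\zeta_{\gamma_jw}\|\le2\sum_s\|\Pi_{j,-s}V\xi_{w,j,s}\|\le2K\theta .
\end{equation}
By induction on the length, $\|\widetilde U(w)\zeta_1-\zeta_w\|\le2\ell K\theta\le\eta$ for $|w|\le\ell$. Taking the inner product with $\zeta_1$ gives the first condition in \eqref{e:moments}, because $\langle\zeta_1,\zeta_w\rangle=\tau(U(w))$.

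For the second, note that $\omega_j$ is the partial trace of
\[
\frac1{2K}\sum_{|w|\le\ell}\big(\proj{\zeta_w}+\proj{\zeta_{\gamma_jw}}\big).
\]
By \eqref{e:step}, the involution $\widetilde U(\gamma_j)$ exchanges $\zeta_w$ and $\zeta_{\gamma_jw}$ up to an error of $2K\theta$. Conjugation by it therefore moves $\omega_j$ by at most $4K\theta$ in trace norm. Part (a) gives $\|\omega_j-\phi\|_1\le2\theta$, so it moves $\phi$ by at most $8K\theta$. Hence $\|\widetilde U(w)\phi\widetilde U(w)^*-\phi\|_1\le8\ell K\theta=\eta^2$ for $|w|\le\ell$, and the Powers--St\o rmer inequality gives the second condition.

Lemma~\ref{l:encode} now shows that $\Ent(M)\le N_{14}(\delta,5K)$. Apply Lemma~\ref{l:search} with $F(d)=N_{14}(1/d,d)$ and $D_M=\max(5K,\lceil1/\delta\rceil)$ to obtain the first assertion. For the second, repeat the proof of Theorem~\ref{t:value} with $C=1/(5d)$, using a net of states with alphabets of size $14$ and $\dim E=d$. This would give a computable upper bound for $N_{14}(1/d,d)$.
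\end{proof}

\section{Open Problems}\label{sec:open}

The term $I(J:E')$ in \eqref{e:mask} relies on the mask $R$ being classical, with its purification out of the eavesdropper's reach. Our argument therefore does not apply to pure states.

\begin{oproblem}
Is the squashed entanglement computable?
\end{oproblem}

Our gap is small compared with the value $c_n$, and tensor powers multiply both by the same factor.

\begin{oproblem}
Can $\Id$ be approximated within a constant multiplicative factor?
\end{oproblem}

Finally, we made no attempt to optimize the number $14$, and Theorem~\ref{t:fixed} uses a quantum system $E$.

\begin{oproblem}
Is $\Id$ computable when $A$ and $B$ are bits? Is it computable for classical states in which the alphabets of $A$ and $B$ are bounded?
\end{oproblem}

\appendix

\section{Encoding games by four involutions}\label{sec:app}

We use the standard device of placing many operators along the diagonal of one block matrix and recovering them by conjugating with a shift.

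\begin{proof}[Proof of Lemma~\ref{l:encode}]
Put $L=2|Q|k$, $\ell=10L^2$, and $\eta=1/(10L^3)$. List the projections $P_{xa}$ and $P'_{yb}$ of the perfect strategy as $R_0,\ldots,R_{L-1}$, indexed by $\Z_L$. Let them act on a space $H$, and define $U$ on $\C^L\otimes H$ by
\begin{align*}
U(\gamma_1)&=\sum_i|{-i}\rangle\langle i|\otimes1,&U(\gamma_2)&=\sum_i|1-i\rangle\langle i|\otimes1,\\
U(\gamma_3)&=\sum_i\proj{i}\otimes(1-2R_i),&U(\gamma_4)&=(1-2\proj{0})\otimes1 .
\end{align*}
In the group algebra of $\Gamma$, consider the projections
\[
e=\frac{1-\gamma_4}2,\qquad r_i=(\gamma_1\gamma_2)^i\,\frac{1-\gamma_3}2\,(\gamma_2\gamma_1)^i\quad(0\le i<L).
\]
Then $U(e)=\proj0\otimes1$. Since $U(\gamma_2\gamma_1)$ is the cyclic shift, $U(r_i)$ is block diagonal with $R_i$ in block $0$.

Write $r_{xa}$ for the $r_i$ corresponding to $P_{xa}$. Put $b_{x0}=1$ and $b_{xa}=(1-r_{xa})\cdots(1-r_{x1})$, and define
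\[
f_{xa}=b_{x,a-1}^*\,r_{xa}\,b_{x,a-1}\quad(a<k),\qquad f_{xk}=b_{x,k-1}^*\,b_{x,k-1}.
\]
These elements are positive and their sum telescopes to $1$, so they form a POVM in every unitary representation. Moreover, $U(f_{xa})$ is block diagonal with $P_{xa}$ in block $0$. Define $f'_{yb}$ from the $P'_{yb}$ in the same way. Then
\[
\tau(U(e))=1/L,\qquad\tau\big(U(ef_{xa}ef'_{yb})\big)=0\quad\text{for every losing tuple}.
\]
The elements $e$, $f'_{yb}$, and $ef_{xa}ef'_{yb}$ are products of factors $(1\pm g)/2$ with $g\in\Gamma$, so their coefficients have absolute values summing to at most $1$. They are supported on words of length at most $16kL+2\le\ell$. Hence \eqref{e:moments} holds with $w$ replaced by any of them.

Use tildes for images under $\widetilde U$, and put $\psi_0=\tilde e\phi^{1/2}$. Then $\|\psi_0\|_2^2=\tr(\phi\tilde e)\ge1/L-\eta\geq 0.9/L$. For a losing tuple, moving $\tilde f'_{yb}$ past $\phi^{1/2}$ gives
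\[
\tr\big(\psi_0^*\tilde f_{xa}\psi_0\tilde f'_{yb}\big)
=\tr\big(\phi^{1/2}\tilde e\tilde f_{xa}\tilde e\,\phi^{1/2}\tilde f'_{yb}\big)
\le\big|\tr\big(\phi\,\tilde e\tilde f_{xa}\tilde e\tilde f'_{yb}\big)\big|+\eta\le2\eta .
\]
Since $k\le L/2$, the strategy given by $\psi_0/\|\psi_0\|_2$ and the POVMs $(\tilde f_{xa})_a$ and $(\tilde f'_{yb})_b$ loses with probability at most $2\eta k^2L/0.9\le1/18$.
\end{proof}

\end{document}
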